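\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{conjecture}[claim]{Conjecture}
\newtheorem{remark}[claim]{Remark}

\newenvironment{proof}[1][Proof]{\textsl{#1.} }{\ \rule{0.4em}{0.7em}\medskip}

\begin{document}

\title{Scattering without diffraction: \\ a converse to the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We classify the operators $-\Delta+\mu$ in $L^2(\R^d)$
which scatter without diffraction, where $\mu$ is a regular or
singular potential of finite range concentrated near finitely many
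hyperplanes. Up to separable one-dimensional factors, they are
exactly the $\delta$ interactions with invariant couplings on the
mirrors of a finite reflection group. For particles on a line we
obtain the classification for arbitrary masses and all rapidly
decaying measures as potentials: three or more interacting
particles avoid diffraction only if they form the equal-mass
$\delta$ gas. No symmetry, sign or smoothness is assumed.}
\end{quote}


\section{Introduction}

The many-body models solvable by the Bethe ansatz share a striking
property: a given set of incoming momenta can produce only
finitely many sets of outgoing ones. Sutherland proposed to take
this \emph{scattering without diffraction} as the definition of
quantum integrability -- see \cite{Su}, and \cite{Ru} for the
related notion of a soliton system. The basic example is the gas
of particles on a line with equal masses and equal $\delta$
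couplings \cite{LL, Mc, Ya}. It belongs to Gaudin's family of
\emph{kaleidoscopes} \cite{Ga, GS, Gu},
\begin{equation}\label{kaleido}
 -\Delta+\sum_j \alpha_j\,\delta(n_j\cdot x)\,,
\end{equation}
where the unit vectors $n_j$ are normal to the mirrors of a finite
reflection group and the real couplings $\alpha_j$ are invariant
under this group.

It is natural to ask whether other short-range systems have the
same property. The available answers concern mostly contact
interactions. For $\delta$ potentials on hyperplanes the relation
between eigenfunctions of Bethe form and reflection symmetry was
studied by Gutkin \cite{Gu}, which is the work closest to ours;
the symmetry is now commonly quoted as a necessary condition,
cf.~\cite{JPAO}. General point interactions of equal-mass
particles were tested against the Yang--Baxter equation in
\cite{ADF, CNT}. Diffraction by particular $\delta$ barriers is
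analyzed in \cite{MH, YQC}, and Lamacraft \cite{La} computed it
for three particles with nearly equal couplings. For finite-range
pair potentials the asymptotic form of the three-body
eigenfunctions is described in \cite{BLNO}. We are not aware of a
classification in which the geometry and the shape of the
potentials are both arbitrary and the hypothesis concerns the
scattering operator alone.

We are going to give such a classification for operators
\begin{equation}\label{formal}
 H=-\Delta+\mu \quad\mathrm{in}\quad L^2(\R^d)\,,\quad d\ge2\,,
\end{equation}
where $\mu$ is a real measure concentrated near finitely many
hyperplanes. This covers particles of any masses with pair and
external potentials, bounded many-body forces of finite range, and
leaky polygonal graphs. The result, Theorem~\ref{main}, says that
$H$ is diffractionless if and only if it separates into
one-dimensional operators and kaleidoscopes. The conclusion
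follows already if the diffraction amplitude is $o(k^{-3})$ at
large momenta $k$.

The method is a high-velocity expansion in the spirit of Enss and
Weder \cite{EW}, carried to the third order with the help of the
Krein-type formula of Sec.~\ref{krein}. In Sec.~\ref{born} we
obtain from it three facts. The potential is a sum of terms each
depending on a single linear coordinate, these terms obey a
bilinear differential equation, and each $\delta$ component of one
of them forces a mirror symmetry of the others. These conditions
are solved in Sec.~\ref{classif}. What lies outside the reach of
the theorem is discussed in the concluding remarks.


\section{Scattering by potentials near hyperplanes}

\subsection{The class of potentials and definition of $H$}

Given a unit vector $n$ and a finite real measure $v$ on $\R$, we
write $v(n\cdot x)$ for the product of $v$ with the Lebesgue
measure on $n^\perp$. We call it a \emph{ridge measure} with the
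\emph{profile} $v$, and put $\hat v(a)=\int\e^{-iay}v(\D y)$.
About the real Radon measure $\mu$ we suppose that
\begin{description}
\item{\bf (a1)} there are pairwise non-parallel unit vectors
$n_1,\dots,n_m$ and finite positive measures $\nu_j$ on $\R$, with
all moments finite, such that
$$
 |\mu|\le\nu:=\sum_{j=1}^m\nu_j(n_j\cdot x)\,,
$$
\item{\bf (a2)} if a two-dimensional subspace contains four or
more of the $n_j$, then the corresponding $\nu_j$ have compact
supports.
\end{description}

\begin{remark}
{\rm The second assumption is void for potentials of finite range,
by which we mean that all the $\nu_j$ are compactly supported. It
is also void for pair and external potentials of particles on a
line, where no plane contains more than three normals. It will not
be used before Sec.~\ref{classif}. Note that $\mu$ itself need not
be invariant along the hyperplanes.}
\end{remark}

Put $H_0=-\Delta$ and $\mathrm h=L^2(\nu)$, and let $J$ be the
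multiplication by $\D\mu/\D\nu$ in $\mathrm h$, so that
$\|J\|\le1$. The squared $L^2$ norm of the trace of $u\in
H^1(\R^d)$ on any hyperplane is at most $\|u\|\,\|\nabla u\|$.
Hence the embedding $\tau:H^1\to\mathrm h$ satisfies $\|\tau
u\|^2\le C\|u\|\,\|\nabla u\|$, and the form
$$
 \|\nabla u\|^2+(\tau u,J\tau u)_{\mathrm h}\,,\quad u\in H^1(\R^d)\,,
$$
is closed and bounded below. We take for $H$ the associated
self-adjoint operator. Scalar products are linear in the second
argument, and the Fourier transform $f\mapsto\hat f$ of wave
functions is normalized to be unitary.

\subsection{Krein type formula for the propagator}\label{krein}

We need a time-dependent version of the resolvent formulae used
for measure potentials in \cite{BEKS} and, with a sign-indefinite
coupling operator, in \cite{EK}. For a bounded interval $I$ define
$$
 A_I:L^2(\R^d)\to L^2(I;\mathrm h)\,,\quad
 (A_If)(t)=\tau\e^{-itH_0}f\,.
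$$
The retarded operator $\phi\mapsto\int_{s<t}\tau\e^{-i(t-s)H_0}
\tau^*\phi(s)\,\D s$ in $L^2(I;\mathrm h)$ is given a meaning by
the Christ--Kiselev decomposition \cite{CK},
\begin{equation}\label{Kdef}
 K_I:=\sum_Q A_{Q^+}A_{Q^-}^*\,,
\end{equation}
where $Q$ runs through the dyadic subintervals of $I$ and $Q^-$,
$Q^+$ are the left and right halves of $Q$. We also denote
$\Omega(t)=\e^{itH}\e^{-itH_0}$.

\begin{lemma}\label{kreinlemma}
We have $\|A_I\|\le C|I|^{1/4}$ and $\|K_I\|\le C|I|^{1/2}$. There
is a $T_0>0$ such that for $I=[a,b]$ with $|I|\le T_0$ one has
$\|K_I\|\le\frac12$ and
\begin{equation}\label{kreinf}
 \Omega(b)^*\Omega(a)=1-iA_I^*J(1+iK_IJ)^{-1}A_I\,.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to estimate $A_I$ for a single hyperplane, and a
Fourier transformation along it reduces the task to $d=1$. There
the kernel of $A_IA_I^*$ has modulus $(4\pi|t-s|)^{-1/2}$, and the
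Schur test gives the first bound. The terms of the $n$th
generation in (\ref{Kdef}) act in mutually orthogonal subspaces,
so their sum has norm at most $C(2^{-n}|I|)^{1/2}$. This gives the
second bound.

Now replace $\tau$ by the bounded operator
$\tau_\varepsilon=\tau\e^{-\varepsilon H_0}$ and $H$ by
$H_\varepsilon=H_0+\tau_\varepsilon^*J\tau_\varepsilon$. Then
(\ref{kreinf}) is the summed Dyson series. As $\varepsilon\to0$,
the regularized $A_I$, $A_I^*$ and $K_I$ converge strongly, the
last because (\ref{Kdef}) converges in norm uniformly in
$\varepsilon$. Finally, for $\lambda$ large the operators
$Y_\varepsilon=\tau(H_0+\lambda)^{-1/2}\e^{-\varepsilon H_0}$ have
norm at most $\frac12$, and
$$
 (H_\varepsilon+\lambda)^{-1}=(H_0+\lambda)^{-1/2}
 (1+Y_\varepsilon^*JY_\varepsilon)^{-1}(H_0+\lambda)^{-1/2}.
$$
Thus $H_\varepsilon\to H$ in the strong resolvent sense, and
(\ref{kreinf}) passes to the limit.
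\end{proof}

\subsection{Wave operators and diffraction}

The lemma implies that
\begin{equation}\label{cook}
 \|\Omega(b)f-\Omega(a)f\|\le C\|A_{[a,b]}f\|
 \quad\mathrm{for}\quad 0<b-a\le T_0\,.
\end{equation}
If $\hat f\in C_0^\infty$ vanishes near the hyperplanes
$n_j^\perp$, then $\|\tau\e^{-itH_0}f\|=O(|t|^{-\infty})$ by
non-stationary phase and (a1). Consequently, the strong limits
$\Omega_\pm$ of $\Omega(t)$ as $t\to\pm\infty$ exist on $L^2$;
this argument applies to $d=1$ too. We put
$S=\Omega_+^*\Omega_-$. This operator describes the transitions
between free states. It need not be unitary, and the other
channels will play no role.

We call $H$ \emph{diffractionless} if there is a finite set
$\mathcal G\subset O(d)$ such that
\begin{equation}\label{nodiff}
 \supp\widehat{Sf}\subset\bigcup_{\gamma\in\mathcal G}
 \gamma(\supp\hat f)\quad\mbox{for all}\quad f\in L^2(\R^d)\,.
\end{equation}
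To state a weaker property, put $f_k(x)=\e^{ik\omega\cdot x}f(x)$
for a unit vector $\omega$. Let us call $f,g$ a \emph{test pair}
if $\hat f,\hat g\in C_0^\infty(\R^d)$ have disjoint supports. We
say that $H$ is \emph{asymptotically diffractionless} if, whenever
$\sigma\in O(d)$ is the identity or a reflection, for almost every
$\omega$ all test pairs satisfy
\begin{equation}\label{asnodiff}
 (g_k\circ\sigma,Sf_k)=o(k^{-3})\quad\mathrm{as}\quad k\to\infty\,.
\end{equation}
This follows from (\ref{nodiff}). Indeed, almost every $\omega$
has $\gamma\omega\ne\sigma\omega$ for all $\gamma\in\mathcal
G\setminus\{\sigma\}$, and then the left-hand side vanishes for
large $k$. Both properties are unaffected by translations of
$\mu$.

Let $\sigma_j$ be the reflection in $n_j^\perp$, let $G$ be the
countable group generated by the $\sigma_j$, and let $\mathcal P$
be the set of planes spanned by pairs of the $n_j$. We call
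$\omega$ \emph{generic} if the vectors $\gamma\omega$, $\gamma\in
G$, are distinct, none of them is orthogonal to any $n_j$, and
$\omega$ is not orthogonal to any line in which two planes of
$\mathcal P$ meet. Almost every $\omega$ is generic. From now on
$\omega$ is generic, $f,g$ is a test pair, and
$\sigma\in\{1,\sigma_1,\dots,\sigma_m\}$.

The free evolution of a fast packet is
\begin{equation}\label{galilei}
 (\e^{-itH_0}f_k)(x)=\e^{ik\omega\cdot x-ik^2t}
 (\e^{-itH_0}f)(x')\,,\quad x'=x-2kt\omega\,.
\end{equation}
If $\omega\cdot n\ne0$, then for large $k$ and every $\ell$
\begin{equation}\label{packet}
 |(\e^{-itH_0}f_k)(x)|\le C_\ell\,(1+|n\cdot x|)^\ell\,
 (1+k|t|+|x|)^{-\ell}\,,
\end{equation}
uniformly for $\hat f$ in bounded subsets of $C_0^\infty$. To see
this, note that $2k|t||\omega\cdot n|\le|n\cdot x|+|x'|$. For
$|x'|\ge C_0|t|$, with $C_0$ large, non-stationary phase bounds
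(\ref{galilei}) by $C_\ell(1+|x'|)^{-\ell}$, which gives
(\ref{packet}). In the remaining region $k|t|+|x|\le C|n\cdot x|$,
and boundedness is enough.

Choose $I=[-k^{-1/2},k^{-1/2}]$ and abbreviate $K=K_I$,
$\Phi=A_If_k$ and $\Psi=A_I(g_k\circ\sigma)$. Summing (\ref{cook})
over intervals covering $\R\setminus I$, we get from
(\ref{packet}) and Lemma~\ref{kreinlemma}
\begin{gather}
 (g_k\circ\sigma,Sf_k)=-i\big(\Psi,J(1+iKJ)^{-1}\Phi\big)
 +O(k^{-\infty})\,,\label{amplitude}\\
 \|\Phi\|+\|\Psi\|=O(k^{-1/2})\,,\qquad\|K\|=O(k^{-1/4})\,.
 \label{sizes}
\end{gather}
Here we have used that $(g_k\circ\sigma,f_k)=0$ for large $k$.


\section{High-energy behaviour of the S-matrix}\label{born}

Throughout this section $H$ is asymptotically diffractionless, and
$\omega$ is a generic vector for which (\ref{asnodiff}) holds with
$\sigma=1,\sigma_1,\dots,\sigma_m$. We shall examine the Born
terms $B_n=(\Psi,J(KJ)^{n-1}\Phi)$ for $n=1,2,3$.

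\subsection{The first Born term}

\begin{lemma}\label{ridge}
We have $\mu=\sum_jV_j$, where $V_j=v_j(n_j\cdot x)$ are ridge
measures with $|v_j|\le\nu_j$.
\end{lemma}
\begin{proof}
Take $\sigma=1$. By (\ref{amplitude}) and (\ref{sizes}) we have
$kB_1\to0$. Substituting $t=s/2k$ and using (\ref{galilei}), with
(\ref{packet}) as a majorant, we obtain
\begin{equation}\label{xray}
 \int_{\R^d}\int_\R\varphi(x-s\omega)\,\D s\,\D\mu(x)=0
\end{equation}
for $\varphi=\bar gf$. Now choose $g(x)=g_0(\varepsilon x)$ with
$g_0(0)=1$ and let $\varepsilon\to0$. This extends (\ref{xray}) to
all $\varphi$ with $\hat\varphi\in C_0^\infty(\R^d\setminus\{0\})$.

If $q_0$ lies on none of the lines $\R n_j$, there is a unit
vector $\omega_0\perp q_0$ with all $\omega_0\cdot n_j\ne0$.
Average (\ref{xray}) over $\omega$ with a smooth bump $\chi\ge0$
concentrated at $\omega_0$. We find that $\mu$ annihilates the
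function with the Fourier transform
$\hat\varphi(q)\int\chi(\omega)\delta(\omega\cdot q)\,\D\omega$.
The last factor is smooth and positive near $q_0$. Hence $\hat\mu$
is supported in $\bigcup_j\R n_j$.

Average the translates of $\mu$ over a ball of radius $R$ in
$n_j^\perp$, and let $V_j$ be a vague limit point as $R\to\infty$.
The averages of $\nu_l(n_l\cdot x)$ with $l\ne j$ tend to zero, so
$V_j$ is a ridge measure with $|v_j|\le\nu_j$. Since $\mu$ is
translation bounded, the convergence also holds against Schwartz
functions. Suppose that $\hat\varphi\in
C_0^\infty(\R^d\setminus\{0\})$ vanishes near all $\R n_l$ with
$l\ne j$. Then $\varphi*\mu$ is a bounded function with spectrum
in $\R n_j$, hence it is invariant along $n_j^\perp$. Thus
$\varphi*\mu=\varphi*V_j$, while $\varphi*V_l=0$ for $l\ne j$. It
follows that $\mu-\sum_jV_j$ has its spectrum in $\{0\}$, so it is
a polynomial. It is dominated by $2\nu$, whose mean over large
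balls tends to zero, and therefore it vanishes.
\end{proof}

We discard the directions with $v_j=0$, so that from now on all
the profiles are nonzero.

\subsection{The third Born term}

\begin{lemma}\label{third}
We have $B_3=O(k^{-3})$ and
\begin{equation}\label{expansion}
 (g_k\circ\sigma,Sf_k)=-iB_1-B_2+iB_3+o(k^{-3})\,.
\end{equation}
If $\sigma=1$, then $k^3B_3=\beta(k)+o(1)$, where $\beta$ is
bounded and continuous and $R^{-1}\int_R^{2R}\beta(k)\,\D k\to0$
as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $\pi^\pm_{j,c}$ be the identity on the half-space
$\pm(\omega\cdot n_j)(n_j\cdot x-c)\ge0$, and the reflection in
the hyperplane $n_j\cdot x=c$ on its complement. Suppose that
$p\cdot n_j$ has the sign of $\omega\cdot n_j$. The
one-dimensional Green function $(i/2\kappa)\e^{i\kappa|y-c|}$,
with $\kappa=|p\cdot n_j|$, gives
$$
 \int_{-\infty}^t\e^{-i(t-s)H_0}\,\delta(n_j\cdot x-c)\,
 \e^{ip\cdot x-is|p|^2}\,\D s
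 =\frac{\e^{ip\cdot\pi^+_{j,c}x-it|p|^2}}{2|p\cdot n_j|}\,,
$$
where a factor $\e^{-\eta(t-s)}$ is inserted and $\eta\downarrow0$.
The function $s\mapsto\mu\,\e^{-isH_0}f_k$ is integrable with
values in $H^{-1}$, so by superposition the retarded wave it
generates is
$$
 u(t,x)=\sum_j\int\Big(\e^{-itH_0}\,(2|n_j\cdot\nabla|)^{-1}f_k\Big)
 (\pi^+_{j,c}x)\;v_j(\D c)\,.
$$
This function is continuous, and bounded in $H^1$ as a function of
$t$. The times preceding $I$ contribute to it a free wave of norm
$O(k^{-\infty})$, by (\ref{packet}) and the bound on $A^*$.
Removing the regularization used in Lemma~\ref{kreinlemma}, we
conclude that $KJ\Phi=\tau u+O(k^{-\infty})$ in $L^2(I;\mathrm h)$.

Apply (\ref{packet}) with $n=n_l$ and with $n=\sigma_jn_l$. On the
hyperplane $n_l\cdot x=c'$ the integrand in $u$ is then bounded by
\begin{equation}\label{major}
 C_\ell\,k^{-1}(1+|c|+|c'|)^{2\ell}(1+k|t|+|x|)^{-\ell}.
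\end{equation}
Hence $\|KJ\Phi\|=O(k^{-3/2})$. The advanced wave $K^*J\Psi$ has
the same form and the same bound, with $f_k$ replaced by
$g_k\circ\sigma$ and $\pi^+$ by the map $\pi^-$ belonging to the
direction $\sigma\omega$. Thus $B_3=(K^*J\Psi,JKJ\Phi)=O(k^{-3})$.
The rest of the Neumann series in (\ref{amplitude}) is at most
$2\|K^*J\Psi\|\,\|K\|\,\|KJ\Phi\|=O(k^{-13/4})$, which proves
(\ref{expansion}).

Let $\sigma=1$ and substitute $t=s/2k$. By (\ref{galilei}),
(\ref{major}) and dominated convergence, $k^3B_3$ differs by
$o(1)$ from
$$
 \beta(k):=\sum_{i,j}\int\e^{ik\Lambda}\,
 \frac{\overline{g(\pi^-_{i,c'}x-s\omega)}\,f(\pi^+_{j,c}x-s\omega)}
 {8\,|\omega\cdot n_i|\,|\omega\cdot n_j|}\,
 v_i(\D c')\,v_j(\D c)\,\D s\,\D\mu(x)\,,
$$
where $\Lambda=\omega\cdot(\pi^+_{j,c}x-x)+
\omega\cdot(x-\pi^-_{i,c'}x)$. The integral converges absolutely,
so the mean of $\beta$ equals the integral over the set
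$\Lambda=0$. Both terms in $\Lambda$ are nonnegative, and this set
is given by $\pi^+_{j,c}x=x=\pi^-_{i,c'}x$.

Denote by $\varrho_y$ the potential seen along the line
$y+\R\omega$. It is the sum over $j$ of the images of
$|\omega\cdot n_j|^{-1}v_j$ under the maps $c\mapsto(c-n_j\cdot
y)/(\omega\cdot n_j)$. In the variable $y=x-s\omega$ the mean of
$\beta$ becomes
$$
 \frac18\int\overline{g(y)}f(y)\,
 \varrho_y^{\otimes3}\big(\{s_1\le s_2\le s_3\}\big)\,\D y\,.
$$
Symmetrization in $s_1,s_2,s_3$ shows that the last factor equals
$\frac16(p_1^3+3p_1p_2+2p_3)$. Here $p_1=\varrho_y(\R)$, and
$p_2,p_3$ are the sums of squares and of cubes of the atoms of
$\varrho_y$. For almost every $y$ the atoms coming from different
$j$ sit at different points, and then these three numbers do not
depend on $y$. The mean is therefore a multiple of $(g,f)=0$.
\end{proof}

\subsection{The second Born term}

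Given $P\in\mathcal P$, we write $j\in P$ if $n_j\in P$. For such
$j$ we regard $V_j$ as a measure on $P$, and denote by $e_j$ the
vector $n_j$ rotated by $\pi/2$ in $P$. For $i\ne j$ the product
$V_iV_j$ is a finite measure on $P$, namely a tensor product in
the coordinates $n_i\cdot x$ and $n_j\cdot x$. Its support is
$\supp V_i\cap\supp V_j$, and its Fourier transform is
\begin{equation}\label{Uij}
 U_{ij}(an_i+bn_j)=\frac{\hat v_i(a)\,\hat v_j(b)}{|n_i\wedge n_j|}\,.
\end{equation}

\begin{lemma}\label{second}
\emph{(i)} In every plane $P\in\mathcal P$ we have, in the sense of
distributions and with all the indices belonging to $P$,
\begin{equation}\label{bilinear}
 \sum_{i<j}(n_i\cdot n_j)\Big(\prod_{l\ne i,j}\partial_{e_l}\Big)
 (V_iV_j)=0\,.
\end{equation}
\emph{(ii)} If $v_j(\{c\})\ne0$, then the reflection in the
hyperplane $n_j\cdot x=c$ permutes the measures $V_l$, $l\ne j$.
\end{lemma}
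\begin{proof}
With an error $O(k^{-\infty})$ we may extend the time integrations
in $B_1$ and $B_2$ to the whole axis. The initial momentum
$p=k\omega+\xi$ and the final one $p'=\sigma(k\omega+\xi')$, where
$\xi\in\supp\hat f$ and $\xi'\in\supp\hat g$, are then tied by
$|p'|=|p|$. Since $\omega$ is generic and $f,g$ is a test pair,
for large $k$ we have
\begin{equation}\label{avoid}
 p'\notin\{p,\ \sigma_ip,\ \sigma_j\sigma_ip\}\quad
 \mbox{for all}\quad i,j\,.
\end{equation}
Scattering on $V_j$ changes the momentum by a multiple of $n_j$.
Hence $B_1$ drops out, and so do the terms of $B_2$ containing the
same $V_j$ twice.

For $i\ne j$ write $p'=p+an_i+bn_j$. The two orders in which $V_i$
and $V_j$ can act give the energy denominators
$$
 D_i=|p+an_i|^2-|p|^2=a(2p\cdot n_i+a)\,,\qquad
 D_j=b(2p\cdot n_j+b)\,.
$$
By (\ref{avoid}) neither of them vanishes when $|p'|=|p|$, so the
damping $\e^{-\eta(t-s)}$ can be removed under the integral. On
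this shell $D_i+D_j=-2ab\,n_i\cdot n_j$. Adding $1/D_i$ and
$1/D_j$, we obtain up to $O(k^{-\infty})$
\begin{equation}\label{B2}
 B_2=\frac i\pi\sum_{i<j}(n_i\cdot n_j)\int
 \frac{\overline{\hat g(\xi')}\hat f(\xi)\,\hat v_i(a)\hat v_j(b)\,
 \delta(|p'|^2-|p|^2)}{(2p\cdot n_i+a)(2p\cdot n_j+b)}\,
 \D\xi\,\D a\,\D b\,.
\end{equation}
The gradient of $|p'|^2$ in $(a,b)$ is of the exact order $k$, so
the $\delta$ function contributes a factor $O(k^{-1})$.

(i) Let $\sigma=1$ and put $\Theta(q)=\int\overline{\hat
g(\xi+q)}\hat f(\xi)\,\D\xi$. Now $a$ and $b$ stay bounded, and
$$
 \lim_{k\to\infty}k^3B_2=\frac i{8\pi}\sum_{P\in\mathcal P}\int_P
 \Theta(q)\,\delta(\omega\cdot q)\sum_{i<j\in P}
 \frac{(n_i\cdot n_j)\,U_{ij}(q)}{(\omega\cdot n_i)(\omega\cdot n_j)}
 \,\D q\,.
$$
This limit is zero by (\ref{asnodiff}) and Lemma~\ref{third}. A
point $q_0\ne0$ of $P\cap\omega^\perp$ lies in no other plane of
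$\mathcal P$. Take for $\hat f,\hat g$ nonnegative bumps shrinking
to $0$ and $q_0$, respectively. It follows that the inner sum
vanishes at $q_0$. Moreover, $\omega\cdot n_l=\lambda\,q_0\cdot
e_l$ for $l\in P$, with $\lambda\ne0$ independent of $l$. Thus
\begin{equation}\label{bilinearF}
 \sum_{i<j}(n_i\cdot n_j)\,U_{ij}(q)\prod_{l\ne i,j}(q\cdot e_l)=0
\end{equation}
at $q=q_0$. As $\omega$ varies, these points are dense in $P$. So
(\ref{bilinearF}) holds on all of $P$, and it is the Fourier
transform of (\ref{bilinear}).

(ii) Translate $\mu$ so that $c=0$, and take $\sigma=\sigma_j$. By
(\ref{asnodiff}) and Lemma~\ref{third}, $k^2B_2\to0$. A pair $i,l$
not containing $j$ contributes to (\ref{B2}) for large $k$ only if
$\sigma\omega=\omega+a_0n_i+b_0n_l$, and then $a_0b_0\ne0$. Its
denominator is $k^2(2\omega\cdot n_i+a_0)(2\omega\cdot
n_l+b_0)+O(k)$. If one of the two brackets vanished,
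$\sigma\omega$ would equal $\sigma_l\sigma_i\omega$ or
$\sigma_i\sigma_l\omega$, contrary to genericity. Such pairs thus
contribute $O(k^{-3})$.

For a pair $j,l$ put $a'=a+2p\cdot n_j$, so that $q:=p'-\sigma
p=a'n_j+bn_l$ is bounded and separated from zero. The shell tends
to the line $\sigma\omega\cdot q=0$, on which
\begin{equation}\label{aprime}
 a'=b\,(\sigma\omega\cdot n_l)/(\omega\cdot n_j)\ne0\,.
\end{equation}
The function $\hat v_j$ is bounded and Lipschitz. Up to $o(1)$,
the contribution of this pair to $k^2B_2$ is therefore
$$
 \frac{i\,n_j\cdot n_l}{4\pi\,\omega\cdot n_l}\int
 \overline{\hat g(\xi+\sigma q)}\hat f(\xi)\,
 \hat v_j(a'-2\xi\cdot n_j-2k\omega\cdot n_j)\,
 \frac{\hat v_l(b)}{a'}\,\delta(\sigma\omega\cdot q)\,
 \D\xi\,\D a'\,\D b\,.
$$
Taking the mean over $k$ replaces $\hat v_j$ by the nonzero
constant $v_j(\{0\})$.

Fix a plane $P\in\mathcal P$ containing $n_j$. Orient its other
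normals so that $n_l=n_j\cos\theta_l+e_j\sin\theta_l$ with
$0<\theta_l<\pi$. As in (i), we localize at the point $q\in
P\cap(\sigma\omega)^\perp$ with $q\cdot e_j=s\ne0$, which lies in
no other plane through $n_j$. There $b=s/\sin\theta_l$ and $\D
a'\D b=\D q/\sin\theta_l$, so (\ref{aprime}) yields
$$
 \sum_{l\in P,\,l\ne j}
 \frac{\cos\theta_l\;\hat v_l(s/\sin\theta_l)}
 {z\sin^2\theta_l-\cos^2\theta_l}=0\,,\qquad
 z=\Big(\frac{\omega\cdot e_j}{\omega\cdot n_j}\Big)^2.
$$
This holds for infinitely many $z$, hence identically. Two terms
have the same pole only if their angles add up to $\pi$. Recall
that $v_l\ne0$. So for each $l$ with $\theta_l\ne\pi/2$ there is
an $l'$ with $\theta_{l'}=\pi-\theta_l$ and $v_{l'}=v_l$, which
means that $\sigma$ exchanges $V_l$ and $V_{l'}$. If
$\theta_l=\pi/2$, then $\sigma$ preserves $V_l$.
\end{proof}


\section{Potentials without diffraction}\label{classif}

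Our next task is to solve the conditions of Lemma~\ref{second} in
a fixed plane $P\in\mathcal P$. Directions which are neither
parallel nor perpendicular will be called \emph{oblique}. If $P$
contains just two normals, (\ref{bilinear}) says that they are
perpendicular. We are going to show that in all other cases the
profiles are point masses.

\subsection{Three directions}

In this case (\ref{bilinear}) is a version of the functional
equation known from the three-body problem \cite{Ca, BP}. Our
unknowns are measures, so we solve it on the Fourier side.

\begin{lemma}\label{three}
If $P$ contains exactly three normals, then each of the three
profiles is supported by a single point.
\end{lemma}
\begin{proof}
Choose nonzero multiples $r_i$ of the $n_i$ with $r_1+r_2+r_3=0$.
Let $z_i$ be the Fourier transform of the profile of $V_i$ in the
variable $r_i\cdot x$. It is smooth and bounded, and
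$z_i(-t)=\overline{z_i(t)}$. The coordinates $q_l=(q\wedge
r_l)/(r_1\wedge r_2)$ have zero sum, and (\ref{bilinearF}) becomes
\begin{equation}\label{cyclic}
 (r_1\cdot r_2)\,q_3\,z_1(q_2)z_2(-q_1)+\mbox{cyclic permutations}=0\,.
\end{equation}
Suppose first that $r_1\cdot r_2=0$, and fix $q_3\ne0$ with
$z_2(q_3)\ne0$. Then $\zeta(t)=|z_3(t)/t|$ satisfies
$\zeta(t+q_3)=\mathrm{const}\cdot\zeta(t)$. As $\zeta$ tends to
zero at both infinities, it vanishes, which is a contradiction.
Hence no two of the $r_i$ are perpendicular.

Put $a_1=z_1/(r_2\cdot r_3)$ and cyclically. Then
\begin{equation}\label{cyclic2}
 q_3a_1(q_2)a_2(-q_1)+q_1a_2(q_3)a_3(-q_2)+q_2a_3(q_1)a_1(-q_3)=0\,.
\end{equation}
Setting $q_3=0$ gives $a_1(0)=a_2(0)$, so all the $a_i(0)$ have a
common real value $\alpha$. Now differentiate in $q_3$ at zero,
keeping $q_1=t>0$ fixed. For $b_i(t)=a_i(t)/t$ we get
\begin{equation}\label{top}
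 \alpha b_3'+i\lambda_3b_3+\overline{b_1b_2}=0
\end{equation}
and the cyclic analogues, where $\lambda_3=-i(a_1'(0)+a_2'(0))$ is
real. Note that $b_i(t)\to0$ as $t\to\infty$. We denote
$Z=b_1b_2b_3$.

Let $\alpha=0$. Wherever $Z\ne0$, (\ref{top}) gives
$|Z|=|\lambda_1\lambda_2\lambda_3|$. By continuity and decay $Z$
must vanish identically, and then (\ref{top}) implies $a_ia_j=0$
for $i\ne j$. Choose $q_1,q_2$ with $q_1+q_2\ne0$ and
$a_1(q_2)a_2(-q_1)\ne0$. Then $a_3(-q_2)=a_3(q_1)=0$, and
(\ref{cyclic2}) is violated.

Thus $\alpha\ne0$. From (\ref{top}) we have
$\alpha(|b_i|^2)'=-2\,\mathrm{Re}\,Z$ for each $i$, so the three
moduli coincide. Their common value $\rho(t)$ is positive, by
uniqueness for the system (\ref{top}). With
$\lambda=\lambda_1+\lambda_2+\lambda_3$ we also have $\alpha
Z'=-i\lambda Z-3\rho^4$. The imaginary part of this equation
integrates to $\mathrm{Im}\,Z=\frac12\lambda\rho^2$. Since
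$|Z|=\rho^3$ and $\rho\to0$, we get $\lambda=0$ and $Z=\pm\rho^3$.
Consequently $(1/\rho)'$ is constant. As $t\rho(t)\to|\alpha|$ for
$t\to0$, this gives $|a_i|=|\alpha|$. Finally, (\ref{top}) now
reads $\alpha b_3'=-(i\lambda_3+Z\rho^{-2})b_3$ with $Z$ real.
Hence $a_3(t)=\alpha\,\e^{-i\lambda_3t/\alpha}$, and similarly for
$a_1$ and $a_2$.
\end{proof}

\subsection{Any number of directions}

\begin{lemma}\label{many}
If $P$ contains at least three normals and their profiles have
compact supports, then each of them is supported by a single
point.
\end{lemma}
\begin{proof}
All the geometry takes place in $P$. Let $\Sigma_j$ be the convex
hull of $\supp V_j$. It is a closed strip, which we call
\emph{thin} if it is a line and \emph{thick} otherwise. A line
$n_j\cdot x=c$ with $v_j(\{c\})\ne0$ will be called a
\emph{mirror}; in particular, each thin strip is a mirror.

There is at most one mirror in each direction. Otherwise, by
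Lemma~\ref{second}(ii), a translation along $n_j$ would preserve a
$V_l$ oblique to $V_j$, which is impossible. By the same lemma,
the reflection in a mirror permutes the mirrors, and hence their
crossing points. If there are any such points, their barycentre
lies on every mirror. Thus there is a point $o$ such that
\emph{no point $x\ne o$ lies on two mirrors.}

We need the following uniqueness property. Let a distribution $u$
be supported, near $x$, on one side of a line through $x$. Suppose
that it is annihilated near $x$ by a product of derivatives in
directions transversal to this line. Then $u=0$ near $x$. For a
single derivative this holds because $u$ is constant along
segments which reach the other side, and the general case follows
by induction. It allows us to exclude two local configurations.

\smallskip
(A) \emph{A point $x$ lies on an edge of a thick strip $\Sigma_i$
and in $\supp V_j$, where $n_i,n_j$ are oblique, and in no other
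$\supp V_l$.}

Near $x$ only the term with $V_iV_j$ remains in (\ref{bilinear}),
and its derivatives are transversal to the edge. So $V_iV_j$
vanishes near $x$, although $x$ belongs to its support.

\smallskip
(B) \emph{A point $x$ lies on an edge of a thick strip $\Sigma_i$
and on a mirror $M$ which coincides with $\supp V_j$ near $x$. The
reflection in $M$ maps $V_i$ to $V_{i'}$, where $n_{i'}\perp n_i$,
and $x\notin\supp V_l$ for $l\ne i,i',j$.}

The reflection fixes $M$ pointwise, so $V_iV_j=V_{i'}V_j$ near
$x$. There (\ref{bilinear}) takes the form
$$
 \Big(\prod_{l\ne i,i',j}\partial_{e_l}\Big)
 \big((n_i\cdot n_j)\,\partial_{e_{i'}}
 +(n_{i'}\cdot n_j)\,\partial_{e_i}\big)(V_iV_j)=0\,,
$$
and each factor is a nonzero directional derivative. Near $x$ the
measure $V_iV_j$ is carried by a half-line ending at $x$. The
uniqueness property, applied to a line through $x$ in general
position, again contradicts $x\in\supp(V_iV_j)$.

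\smallskip
Assume now that a thick strip exists. Consider first the case when
no two thick strips are oblique, so that there are at most two of
them. Let $\Sigma_i$ be thick. Since there are at least three
directions, some $\Sigma_j$ is oblique to it, and this strip is
thin. The reflection in $\Sigma_j$ maps $\Sigma_i$ to another
thick strip, necessarily perpendicular to it. At least one of the
two points where $\Sigma_j$ meets the edges of $\Sigma_i$ differs
from $o$, and at this point we have (B).

In the remaining case let $\Pi$ be the convex hull of all the
parallelograms $\Sigma_i\cap\Sigma_j$ formed by oblique pairs of
thick strips. Choose a vertex $x\ne o$ of this polygon, and a line
$L$, parallel to no strip, with $L\cap\Pi=\{x\}$. We measure
angles at $x$ so that $L$ is horizontal and $\Pi$ lies above it.

Each thick strip through $x$ contains an initial segment of the
right or of the left ray of $L$. Two thick strips containing a
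common such segment are perpendicular, for otherwise the segment
would lie in $\Pi$. An oblique pair of thick strips passes through
$x$, so no thick strip contains segments of both rays. The thick
strips through $x$ thus split into a right and a left class. Each
class consists of one strip or of two perpendicular ones, and
strips from different classes are oblique.

Near $x$, a right strip is a half-plane
$\phi_i-\pi\le\arg\le\phi_i$ and a left one is a half-plane
$\phi_j\le\arg\le\phi_j+\pi$, with $\phi_i,\phi_j\in(0,\pi)$.
Their intersection cannot reach below $L$, which forces
$\phi_j<\phi_i$. The angles within a class differ by $\pi/2$, so
the two classes cannot both have two members. By symmetry we may
suppose that the left class consists of a single strip $\Sigma_j$.

Let $\Sigma_i$ be the right strip with the largest angle. The
points of its edge $\arg=\phi_i$ which are close to $x$, but
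different from it, lie in the interior of $\Sigma_j$ and in no
third strip, thick or thin. Since (A) is excluded, they do not
belong to $\supp V_j$. Therefore $n_j\cdot x$ is an isolated point
of $\supp v_j$, and the edge $M$ of $\Sigma_j$ through $x$ is a
mirror. As $x\ne o$, no thin strip passes through $x$.

If $\Sigma_i$ is the only right strip, we have (A) at $x$.
Otherwise the reflection in $M$ maps $\Sigma_i$ to a thick strip
through $x$ different from $\Sigma_i$ and $\Sigma_j$. This must be
the other right strip, and we have (B). Hence all the strips are
thin.
\end{proof}

\subsection{The S-matrix of a kaleidoscope}

The converse direction is the classical Bethe ansatz
\cite{Mc, Ya, GS, Gu}. We include the argument in order to connect
it with the definition (\ref{nodiff}).

\begin{lemma}\label{bethe}
For the operator (\ref{kaleido}) with the reflection group $W$,
the operator $S$ commutes with all bounded $W$-invariant functions
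of the momentum.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be an open chamber. For a simple reflection $s$,
let $n_s$ be the inward normal of its wall and $\alpha_s$ the
coupling. We identify $\psi$ with the vector function
$(\psi(wx))_{w\in W}$ on $\mathcal C$, and denote by $P_s$ the
permutation $w\mapsto ws$ of the components. The boundary
conditions on the wall are $(1-P_s)\psi=0$ and
$(1+P_s)\partial_{n_s}\psi=\alpha_s\psi$. For $p\in-\mathcal C$,
the function $\sum_wa_w\e^{iwp\cdot x}$ satisfies them if
\begin{equation}\label{recursion}
 a_{sw}=R_s(wp\cdot n_s)\,a_w\,,\qquad
 R_s(\kappa)=\frac{2i\kappa P_s-\alpha_s}{2i\kappa+\alpha_s}\,.
\end{equation}
These relations can be solved for any $a_1\in\C^W$, because
$R_s(\kappa)R_s(-\kappa)=1$ and the Yang--Baxter relations
$$
 R_s(\kappa_1)R_{s'}(\kappa_2)R_s(\kappa_3)\cdots
 =R_{s'}(\kappa_h)R_s(\kappa_{h-1})R_{s'}(\kappa_{h-2})\cdots
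$$
hold. Here $h$ is the order of $ss'$, each side has $h$ factors,
and $\kappa_1,\dots,\kappa_h$ are the components of a vector along
the consecutive unit positive roots of the dihedral group
$\langle s,s'\rangle$. To check them, clear the denominators. The
difference of the two sides is then a polynomial of degree less
than $h$ on a plane. On the line $\kappa_j=0$ the $\kappa_i$ are
proportional to $\sin((i-j)\pi/h)$. There the factors placed
symmetrically around the one with $\kappa_j$ multiply to scalars,
and the remaining factors on the two sides agree. The difference
thus vanishes on $h$ lines, and hence identically.

Take $a_1(p)=(\hat f(wp))_{w\in W}$, with $\hat f\in C_0^\infty$
supported away from the mirrors. The wave packet
$$
 (2\pi)^{-d/2}\sum_w\int_{-\mathcal C}a_w(p)\,
 \e^{iwp\cdot x-it|p|^2}\,\D p
$$
solves the Schr\"odinger equation for $H$, and for zero couplings
it equals $\e^{-itH_0}f$. By non-stationary phase, only the term
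$w=1$ survives in $L^2(\mathcal C)$ as $t\to-\infty$, and only the
term with $wp\in\mathcal C$ as $t\to\infty$. So $S$ multiplies the
vector $(\hat f(wp))_{w\in W}$ by a matrix depending on $p$, which
proves the claim.
\end{proof}

\subsection{The classification}

We can now put the pieces together.

\begin{theorem}\label{main}
Under the assumptions (a1) and (a2) the following are equivalent:
\begin{description}
\item{\rm (i)} $H$ is diffractionless;
\item{\rm (ii)} $H$ is asymptotically diffractionless;
\item{\rm (iii)} after a translation, $\mu=\sum_a\mu_a(x_a)$ with
respect to an orthogonal decomposition $\R^d=\bigoplus_aX_a$,
where for each $a$ either $\dim X_a=1$ and $\mu_a$ is a finite
real measure with finite moments, possibly zero, or
$-\Delta+\mu_a$ is a kaleidoscope (\ref{kaleido}) in $X_a$.
\end{description}
\end{theorem}
\begin{proof}
We know that (i) implies (ii). Assume (ii) and write
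$\mu=\sum_jV_j$ as in Lemma~\ref{ridge}, with nonzero profiles.
Join $i\ne j$ by an edge if $n_i\cdot n_j\ne0$. The components of
this graph span mutually orthogonal subspaces. We split the
orthogonal complement of their sum into lines carrying zero
potential. A component with one vertex also gives a
one-dimensional term.

In a larger component, spanning a subspace $X$, each $n_j$ has an
oblique partner. By (\ref{bilinear}) the plane they span contains
at least three normals. Lemma~\ref{three}, or Lemma~\ref{many}
together with (a2), then gives $v_j=\alpha_j\delta_{c_j}$. By
Lemma~\ref{second}(ii) the reflection in each hyperplane $n_j\cdot
x=c_j$ of $X$ permutes these hyperplanes and preserves the
couplings. The points of $X$ which are intersections of such
hyperplanes form a finite nonempty invariant set. Its barycentre
lies on all the hyperplanes, and we take it as the origin. The
group generated by the reflections acts faithfully on the finite
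set $\{\pm n_j\}$, so it is finite. This proves (iii).

If (iii) holds, $S$ is the tensor product of the scattering
operators in the $X_a$. A one-dimensional factor commutes with
even functions of the momentum, by the intertwining property, and
the other factors are covered by Lemma~\ref{bethe}. Hence $S$
commutes with the functions invariant under the product of the
corresponding finite groups, and (\ref{nodiff}) holds with
$\mathcal G$ equal to this product.
\end{proof}

\begin{corollary}
Consider $N\ge3$ particles on a line with the Hamiltonian
$$
 -\sum_{i=1}^N\frac1{2M_i}\frac{\partial^2}{\partial x_i^2}
 +\sum_{i<j}v_{ij}(x_i-x_j)+\sum_{i=1}^Nv_i(x_i)
 \quad\mathit{in}\quad L^2(\R^N)\,,
$$
where $M_i>0$ and $v_{ij},v_i$ are finite real measures with
finite moments. Suppose that the graph formed by the pairs with
$v_{ij}\ne0$ is connected. Then the system is diffractionless if
and only if the masses are equal, all the $v_i$ vanish, and
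$$
 v_{ij}(x_i-x_j)=c\,\delta(x_i-x_j-a_i+a_j)
$$
for all pairs, with some real $c\ne0$ and $a_1,\dots,a_N$.
\end{corollary}
\begin{proof}
Use the coordinates $(2M_i)^{1/2}x_i$, with the standard basis
$\epsilon_i$. The possible normals are proportional to
$\epsilon_i$ and to $M_i^{-1/2}\epsilon_i-M_j^{-1/2}\epsilon_j$.
No plane contains more than three of them, so the theorem applies.
If (iii) holds, the plane of two oblique normals with nonzero
profiles must therefore carry exactly three lines at the angles
$\pi/3$.

This is impossible if $v_i\ne0$ and $v_{ij}\ne0$, because
$\epsilon_i\perp\epsilon_j$. Hence all the $v_i$ vanish. If
$v_{ij}$ and $v_{jl}$ are nonzero, then so is $v_{il}$, and
$$
 \frac{M_iM_l}{(M_i+M_j)(M_j+M_l)}=\frac14
$$
for all permutations of $i,j,l$. Thus $M_iM_l(M_i+M_l)$ is the
same for the three pairs, and the three masses are equal. By
connectedness, all the pairs interact and all the masses coincide.
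The form of the $v_{ij}$ now follows from (iii). Conversely, the
system described is a translated kaleidoscope of the symmetric
group.
\end{proof}

Taking $d=2$ and $\mu$ proportional to the length measure on a
graph, we obtain another consequence.

\begin{corollary}
Let $\Gamma\subset\R^2$ be a finite union of segments and
half-lines, and let $\alpha\ne0$. The operator
$-\Delta-\alpha\delta(x-\Gamma)$ is diffractionless if and only if
$\Gamma$ consists of complete lines, and either any two of them
are parallel or perpendicular, or they all pass through one point
and divide the plane into equal sectors.
\end{corollary}


\section{Concluding remarks}

The exponent in (\ref{asnodiff}) is dictated by the problem. The
proofs of Lemmata~\ref{third} and \ref{second} show that
$(g_k,Sf_k)=O(k^{-3})$ for generic $\omega$ whenever $\mu$ is a
sum of ridge measures obeying (a1). Forward diffraction by pair
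forces is thus invisible at the lower orders.

The hypotheses exclude several known solvable systems. Inverse
square singularities, as in the Calogero--Sutherland models
\cite{OP, Su}, are not finite measures, and neither are hard walls
or the more singular point interactions of \cite{ADF, CNT}.
Furthermore, we have required diffraction to be absent in the
whole space $L^2(\R^d)$. It may disappear in a single symmetry
sector without disappearing in the others, cf.~\cite{JPAO}, and
our theorem does not classify such cases.

Within the class (a1), compactness of the supports was needed only
in Lemma~\ref{many}, where the argument starts from an outermost
crossing of the strips. We have not been able to replace it for
four or more coplanar normals whose profiles have tails, but we
expect the answer to be the same.

\begin{conjecture}
Theorem~\ref{main} remains valid without the assumption (a2).
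\end{conjecture}
Since Lemma~\ref{second} does not use (a2), it would be enough to
show that its two conditions force the profiles to be point masses
in this situation too.


\begin{thebibliography}{BLNO}

\bibitem[ADF]{ADF}
S.~Albeverio, L.~Dabrowski, S.-M.~Fei: A remark on one-dimensional
many-body problems with point interactions,
\texttt{quant-ph/0001089}.

\bibitem[BEKS]{BEKS}
J.F.~Brasche, P.~Exner, Yu.A.~Kuperin, P.~\v{S}eba: Schr\"odinger
operators with singular interactions, \emph{J. Math. Anal. Appl.}
\textbf{184} (1994), 112--139.

\bibitem[BP]{BP}
V.M.~Buchstaber, A.M.~Perelomov: On the functional equation
related to the quantum three-body problem, \emph{Amer. Math. Soc.
Transl. Ser.~2} \textbf{175} (1996), 15--34.

\bibitem[BLNO]{BLNO}
V.S.~Buslaev, S.B.~Levin, P.~Neittaanm\"aki, T.~Ojala: New
approach to numerical computation of the eigenfunctions of the
continuous spectrum of three-particle Schr\"odinger operator~I,
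\texttt{arXiv:0909.4529}.

\bibitem[Ca]{Ca}
F.~Calogero: Exactly solvable one-dimensional many-body problems,
\emph{Lett. Nuovo Cimento} \textbf{13} (1975), 411--416.

\bibitem[CK]{CK}
M.~Christ, A.~Kiselev: Maximal functions associated to
filtrations, \emph{J. Funct. Anal.} \textbf{179} (2001), 409--425.

\bibitem[CNT]{CNT}
F.A.B.~Coutinho, Y.~Nogami, L.~Tomio: Many-body system with a
four-parameter family of point interactions in one dimension,
\texttt{quant-ph/9903098}.

\bibitem[EW]{EW}
V.~Enss, R.~Weder: The geometrical approach to multidimensional
inverse scattering, \emph{J. Math. Phys.} \textbf{36} (1995),
3902--3921.

\bibitem[EK]{EK}
P.~Exner, S.~Kondej: Scattering by local deformations of a
straight leaky wire, \emph{J. Phys. A} \textbf{38} (2005),
4865--4874.

\bibitem[Ga]{Ga}
M.~Gaudin: \emph{The Bethe Wavefunction}, Cambridge University
Press 2014, Chap.~5.

\bibitem[Gu]{Gu}
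E.~Gutkin: Integrable systems with delta-potential, \emph{Duke
Math. J.} \textbf{49} (1982), 1--21.

\bibitem[GS]{GS}
E.~Gutkin, B.~Sutherland: Completely integrable systems and groups
generated by reflections, \emph{Proc. Natl. Acad. Sci. USA}
\textbf{76} (1979), 6057--6059.

\bibitem[JPAO]{JPAO}
S.G.~Jackson, H.~Perrin, G.E.~Astrakharchik, M.~Olshanii:
Asymmetric Bethe Ansatz, \emph{SciPost Phys. Core} \textbf{7}
(2024), 062.

\bibitem[La]{La}
A.~Lamacraft: Diffractive scattering of three particles in one
dimension: a simple result for weak violations of the Yang--Baxter
equation, \emph{Phys. Rev. A} \textbf{87} (2013), 012707.

\bibitem[LL]{LL}
E.H.~Lieb, W.~Liniger: Exact analysis of an interacting Bose
gas~I, \emph{Phys. Rev.} \textbf{130} (1963), 1605--1616.

\bibitem[Mc]{Mc}
J.B.~McGuire: Study of exactly soluble one-dimensional $N$-body
problems, \emph{J. Math. Phys.} \textbf{5} (1964), 622--636.

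\bibitem[MH]{MH}
J.B.~McGuire, C.A.~Hurst: The scattering of three impenetrable
particles in one dimension, \emph{J. Math. Phys.} \textbf{13}
(1972), 1595--1607.

\bibitem[OP]{OP}
M.A.~Olshanetsky, A.M.~Perelomov: Quantum integrable systems
related to Lie algebras, \emph{Phys. Rep.} \textbf{94} (1983),
313--404.

\bibitem[Ru]{Ru}
S.N.M.~Ruijsenaars: Finite-dimensional soliton systems, in
\emph{Integrable and Superintegrable Systems}, World Scientific
1990, pp.~165--206.

\bibitem[Su]{Su}
B.~Sutherland: \emph{Beautiful Models}, World Scientific 2004.

\bibitem[Ya]{Ya}
C.N.~Yang: Some exact results for the many-body problem in one
dimension with repulsive delta-function interaction, \emph{Phys.
Rev. Lett.} \textbf{19} (1967), 1312.

\bibitem[YQC]{YQC}
Y.-C.~Yu, W.-J.~Qiu, X.~Cai: Quantum scattering by intersecting
$\delta$-potential barriers: from Gaudin's kaleidoscope to quantum
Galperin billiards, \texttt{arXiv:2609.23406}.

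\end{thebibliography}

\end{document}
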